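# Reconstruction of a voltage-based neural field network from the time series of a single node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a network of nonlinearly coupled neural fields is determined by the voltage of one of its nodes. No stimulation is applied, and the number of hidden nodes, the coupling matrix, the time constants and the gain functions are all unknown. For networks without self-coupling whose analytic gains saturate exponentially, the smallest network fitting the data is the true one exactly when every node has a path to the observed node. This holds for all parameter values and includes the random network of Sompolinsky, Crisanti and Sommers. For strongly connected networks with generic gains, uniqueness holds among all networks with bounded analytic gains, self-coupling included. We give conditions under which one chaotic trajectory, or one transient, provides enough data.

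## Introduction

Inferring a network from its activity is a basic inverse problem of nonlinear dynamics. In neuroscience it has two difficulties: the nonlinear response of the units is poorly known, and most units are not recorded.

These difficulties have mostly been treated separately. One class of methods observes every node. Pikovsky [1] showed how the couplings, the time constants and the unknown gain functions of a voltage-based network can then be recovered from a chaotic time series, and left the case of unobserved nodes open (see also [2,3]). Another class of results allows hidden nodes, but assumes a known nonlinearity and controlled inputs [4–6].

Here we treat both difficulties together, with only one node observed and no inputs applied. Delay embedding [7] does not settle this problem. It recovers the dynamics up to an arbitrary change of coordinates, which destroys the division into nodes. We show that the network form of the equations fixes the coordinates. The results are uniqueness theorems, together with the consistency of least-squares fitting that follows from them.

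## Network Model and its Observation

We consider $n\ge2$ nodes with voltages obeying

$$\dot x_j+\gamma_jx_j=S_j,\qquad S_j=I_j+\sum_{k=1}^nC_{jk}F_k(x_k).\tag{1}$$

This is the model of [1], with constant currents $I_j$ allowed. Throughout, $\gamma_j>0$ and the gains $F_k$ are bounded, non-constant and real analytic on $\mathbb R$. Solutions are then analytic, exist for all times, and are bounded for $t\ge0$. There is a link $k\to j$ if $C_{jk}\ne0$. Only $x_1(t)$ is observed, and the other nodes are called hidden.

A *competitor* is another network of the form (1), with $m$ nodes, voltages $y_j$, and parameters marked by a tilde. It *reproduces* a trajectory $x(t)$ if one of its solutions has $y_1(t)=x_1(t)$ on some time interval. By analyticity the equality then holds for all $t$.

The labels, units and zero levels of the hidden voltages cannot be observed. We therefore call two networks *equivalent* if their vector fields coincide after a relabelling of the hidden nodes and an affine change of each hidden voltage. Since the gains are bounded, the vector field determines every $\gamma_j$ and every product $C_{jk}F_k'$. It thus fixes each nonzero column of $C$ and its gain function, up to their normalization.

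The data must be diverse enough, since a constant record tells us almost nothing. Recall that a set is subanalytic if it is locally a projection of a bounded set defined by finitely many analytic equations and inequalities. Such a set is a locally finite union of analytic manifolds [8]. We call a trajectory *thick* if $\{x(t):t\ge0\}$ lies in no compact subanalytic set of dimension less than $n$.

We say that a competitor *fits the data* if it reproduces either one thick trajectory, or the trajectories from a set of initial states of positive measure. The hidden initial voltages are unknown in both cases.

**Proposition.** A trajectory is thick in each of the following cases.

1. Its forward closure has Hausdorff dimension greater than $n-1$.
2. Its forward closure contains the unstable manifold $W^u$ of a hyperbolic saddle cycle with two properties. The multipliers of the Poincaré map satisfy no relation $\prod\mu_i^{c_i}=1$ with an integer vector $c\neq0$. There is a transverse homoclinic point on the local stable manifold whose stable linearizing coordinates are all nonzero.
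3. It converges to a linearly stable equilibrium whose eigenvalues are linearly independent over $\mathbb Q$, and all its linearizing coordinates are nonzero. The last condition holds for almost every trajectory in the basin.

Case 2 describes a dense trajectory on a nondegenerate chaotic attractor, and imposes no condition on the dimension of the attractor.

*Proof.* Suppose that the trajectory lies in a compact subanalytic set $E$ with $\dim E<n$. Case 1 is immediate.

*Case 2.* Let $\Lambda\subset E$ be the closure of $W^u$. By Baire's theorem, a nonempty relatively open part of $\Lambda$ lies in one analytic manifold of dimension less than $n$. So near some point of $W^u$, an analytic function $g\not\equiv0$ vanishes on $\Lambda$.

By Sternberg's theorem [9], a nonresonant hyperbolic fixed point is $C^\infty$ linearizable. The Poincaré map thus takes the form $(u,s)\mapsto(\mu_uu,\mu_ss)$, diagonal over $\mathbb C$. Transporting $g$ by the flow, we may assume that it is a nonzero analytic function on the section near a point $(u^0,0)$.

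Near the homoclinic point $(0,s^0)$, the manifold $W^u$ contains a graph $s=\sigma(u)$ with $\sigma(0)=s^0$. Iterating this graph gives

$$g\big(u,\mu_s^k\,\sigma(\mu_u^{-k}u)\big)=0$$

for $u$ near $u^0$ and large $k$. Let $g_\alpha(u)$ be the Taylor coefficients of $g$ in $s$. Suppose that they do not all vanish at $u$, and let $\rho$ be the largest $|\mu_s^\alpha|$ with $g_\alpha(u)\neq0$. Taylor's formula gives

$$\sum_{|\mu_s^\alpha|=\rho}g_\alpha(u)\,(s^0)^\alpha\,(\mu_s^\alpha/\rho)^k\to0\qquad(k\to\infty).$$

A nontrivial finite combination of powers of distinct unimodular numbers cannot tend to zero. Hence $g$ is flat along $s=0$. Being analytic, it vanishes identically, a contradiction.

*Case 3.* Poincaré's theorem on nonresonant sinks gives analytic coordinates with $z_i(t)=z_i(0)e^{\lambda_it}$. Let $a$ of them be real and $b$ complex, so that $a+2b=n$. The $a+b$ numbers $\operatorname{Re}\lambda_i$ are rationally independent, and so are the $b$ frequencies $\operatorname{Im}\lambda_i$.

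We use two results from [8]. A compact subanalytic set is the analytic image of a compact analytic manifold of the same dimension. After a further proper analytic surjection of manifolds of that dimension, a nonzero analytic function is locally a monomial times a nonvanishing factor.

Apply these to the part of $E$ in a small closed ball around the equilibrium and to $\prod|z_i|^2$, discarding components on which this product vanishes identically. An analytic function bounded by a constant times a monomial is divisible by that monomial. So the tail of the trajectory is covered by the images of finitely many closed cubes of dimension less than $n$, with coordinates $\zeta$, on which

$$z_i=\zeta^{\alpha_i}\times(\text{a nonvanishing analytic function}).$$

Take any sequence $t_k\to\infty$. Along a subsequence, preimages of $z(t_k)$ converge in one cube to a point $\zeta^*$. Put $Q=\{l:\zeta^*_l=0\}$. Then

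$$t_k\operatorname{Re}\lambda_i=\sum_{l\in Q}\alpha_{il}\log|\zeta_l(t_k)|+O(1).$$

An integer relation among the vectors $(\alpha_{il})_{l\in Q}$ would give one among the $\operatorname{Re}\lambda_i$. Hence $|Q|\ge a+b$, and $\zeta^*$ lies in a coordinate subspace of dimension at most $b-1$. For $b=0$ this is impossible. For $b>0$ it confines all limit points of the $b$ phases $\arg z_i$ to a null subset of the $b$-torus, which contradicts Kronecker's theorem. ∎

The data enter the argument only through the following lemma.

**Lemma.** If a competitor fits the data, there are a ball $U\subset\mathbb R^n$ and an analytic map $\Phi:U\to\mathbb R^m$ such that the initial states $x$ and $\Phi(x)$ give the same record for all $t$.

*Proof.* The pairs of initial states with the same record form the zero set $Z$ of the analytic function $\int_0^1(x_1-y_1)^2dt$. We claim that the projection of $Z$ to $\mathbb R^n$ has positive measure. For the second type of data this is the assumption. For a thick trajectory, $(x(t),y(t))$ stays for $t\ge0$ in the intersection of $Z$ with a closed box. The projection of this intersection is compact and subanalytic, so it has dimension $n$.

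Now $Z$ is a countable union of analytic manifolds. By Sard's theorem, the projection has rank $n$ at some point of one of them. A local section there gives $\Phi$. ∎

## Reconstruction of the Network from One Node

### Exponentially saturating gain functions

A gain $F$ *saturates exponentially* if, for each sign, $F(\pm z)$ extends holomorphically to some sector $|z|>\rho$, $|\arg z|<\theta$, in which

$$F(\pm z)=F_\pm+c_\pm e^{-\beta_\pm z}\,(1+o(1)),\qquad c_\pm\ne0,\quad\beta_\pm>0,$$

as $|z|\to\infty$. None of these constants is assumed known. The class contains $\tanh$, the logistic function, and every non-constant polynomial in $\tanh$. It is therefore uniformly dense among continuous functions with finite limits at $\pm\infty$.

**Theorem 1.** Consider networks with zero diagonal couplings and exponentially saturating gains. Suppose that every hidden node of the true network has a directed path to node 1. If a competitor in this class fits the data, then $m\ge n$. If $m=n$, it is equivalent to the true network.

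The path condition is necessary, because nodes that violate it can be deleted without changing the record. There is no genericity assumption on the parameters. In particular, the theorem applies with probability one to the model of [10], where $F_k=\tanh$, $\gamma_k=1$ and the off-diagonal couplings are Gaussian.

The idea is to continue the record backward in time, where all nodes saturate and their contributions to the record separate in size.

*Step 1: coordinates at infinity.* Put $\tau=-t$. Since $S_j$ is bounded, (1) gives

$$x_j(\tau)=\xi_je^{\gamma_j\tau}+K_jS_j,\qquad (K_jg)(\tau)=\int_0^\infty e^{-\gamma_js}g(\tau+s)\,ds,\tag{2}$$

where $\xi$ depends continuously on the initial state. The operator $K_j$ is injective, because $(\gamma_j-d/d\tau)K_jg=g$.

As $C_{jj}=0$, the backward flow multiplies volumes by exactly $e^{\tau\sum\gamma_j}$. By (2), it maps a bounded set of states with $\xi_k=0$ into a box of volume $O(e^{\tau\sum_{j\ne k}\gamma_j})$. So the closed set $\{\xi_k=0\}$ has measure zero. We shrink $U$ so that each $\xi_k$ has a fixed nonzero sign.

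Now reflect and shift the voltages, rescale the hidden ones, and normalize the gains, so that

$$\xi_k>0,\qquad I_k=0,\qquad F_k(z)=e^{-\beta_kz}(1+o(1)),\qquad\beta_k=1\ \text{ for }k\ne1 .$$

Cauchy's estimate gives $F_k'(z)\sim-\beta_ke^{-\beta_kz}$.

Write $X_k=\xi_ke^{\gamma_k\tau}$, $x=X+v$ and $\Gamma=\operatorname{diag}(\gamma_k)$. Then (2) becomes

$$v_j(X)=\sum_kC_{jk}\int_0^\infty e^{-\gamma_js}F_k\big(e^{\gamma_ks}X_k+v_k(e^{\Gamma s}X)\big)\,ds.\tag{3}$$

On a product of narrow sectors far from the origin, all $F_k$ and $F_k'$ are small. There the right side of (3) is a contraction on holomorphic functions with $|v_j|\le1$. Its fixed point is real analytic on a whole *far orthant* $\{X_k>\rho\ \forall k\}$. By (3) and Cauchy's estimate, $v$ and its first derivatives are exponentially small in $\min_kX_k$.

The same contraction along a single ray shows that our trajectories equal $X+v(X)$ for large $\tau$. In particular, $\xi$ is a local analytic coordinate system on $U$.

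*Step 2: sensitivity of the record.* For hidden $k$, let $D_k(\tau)=\partial S_1/\partial\xi_k$. Differentiating (3) and iterating expresses $D_k$ as a sum over walks $k=l_1\to\dots\to l_r\to1$ of the terms

$$C_{1l_r}F'_{l_r}\,K_{l_r}\Big[\cdots K_{l_2}\big[C_{l_2l_1}F'_{l_1}e^{\gamma_k\tau}\big]\Big].\tag{4}$$

Define the *weight* of the walk as the function $w(\tau)=\sum_i\beta_{l_i}X_{l_i}$.

Shrink $U$ to a ball on which different sets of hidden nodes have different sums of $\xi_l$. The corresponding sums of $X_l$ then differ by amounts that grow exponentially in $\tau$. Their order for large $\tau$ is the same throughout $U$.

A lightest walk from $k$ repeats no node and stops at its first visit to node 1. It also has no *shortcut*, that is, no link that skips forward along it. A path without shortcuts is the only path from $k$ to 1 through exactly its set of nodes. Hence the lightest walk is unique.

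Let $w_k$ be its weight, and $A(k)$ the set of hidden nodes that follow $k$ on it. Every tail of a lightest path is lightest. So these paths form a tree rooted at node 1, and the weights

$$w_k=X_k+\sum_{a\in A(k)}X_a$$

are distinct.

We evaluate (4) from the inside out. Each integrand is asymptotic to $c(\tau)e^{-W}$, where $W$ is a partial weight and $c'/c$ is bounded. By l'Hôpital's rule, $K_j$ asymptotically divides it by $W'=dW/d\tau$. Therefore the lightest walk dominates every other fixed walk.

Long walks are also negligible in total. There are at most $n^r$ walks with $r$ links, and for large $\tau$ each contributes at most $B^re^{\gamma_k\tau-w}$, with a constant $B$. For $r>n$, erasing loops gives $w\ge w_k+(r-n)\min_l\beta_lX_l$. We conclude that

$$D_k\sim\frac{c_k\,e^{\gamma_k\tau-w_k}}{\prod_{a\in A(k)}(w_k-w_a)'}\qquad(\tau\to\infty).\tag{5}$$

Here $c_k\ne0$ is, up to sign, the product of the couplings along the path. It does not depend on $\xi$.

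By (5), the functions $D_k$ are linearly independent. An infinitesimal change of state that preserves the record preserves $\xi_1$ and $S_1$, so it is zero. Since the record is a function of $\Phi(x)$, the map $\Phi$ is an immersion. Thus $m\ge n$.

*Step 3: matching the nodes.* Let $m=n$, so that $\Phi$ is a local diffeomorphism. After shrinking $U$, Step 1 and the walk expansion apply to the competitor too. Denote its coordinates by $\eta_j$, and put $Y_j=\eta_je^{\tilde\gamma_j\tau}$.

The identity $x_1=y_1$ and (2) show that $\tilde\gamma_1=\gamma_1$ and $\eta_1=\xi_1$, and that node 1 is reflected and shifted in the same way in both networks. So $\tilde S_1=S_1$, and

$$\tilde D_j=\sum_{k\ne1}J_{kj}D_k,\qquad J_{kj}=\partial\xi_k/\partial\eta_j\quad(j,k\neq1).$$

The matrix $J$ is invertible and independent of $\tau$. Hence $\tilde D_j\not\equiv0$. Every hidden node of the competitor therefore has a path to node 1 and obeys (5).

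Number the hidden nodes of both networks by increasing weight. If $k$ is the first index with $J_{kj}\ne0$, then $\tilde D_j\sim J_{kj}D_k$, so $\tilde w_j-w_k=O(\tau)$. Both weights are finite sums of growing exponentials, and so they are equal. The weights within each network are distinct, which forces $k=j$. Thus, throughout $U$,

$$\tilde w_j=w_j,\qquad \tilde D_j\sim J_{jj}D_j.\tag{6}$$

We show by induction on $j$ that $\tilde A(j)=A(j)$ and $Y_j=X_j$. Assume this for all smaller indices, which include those in $A(j)\cup\tilde A(j)$. Put $G=A(j)\setminus\tilde A(j)$ and $\tilde G=\tilde A(j)\setminus A(j)$. By (6),

$$Y_j=X_j+\sum_{a\in G}X_a-\sum_{a\in\tilde G}X_a.$$

The left side is a single exponential in $\tau$, and the $\xi_k$ are independent variables. So $\gamma_a=\tilde\gamma_j$ for all $a\in\{j\}\cup G\cup\tilde G$. The same identity gives $J_{jj}=1$. Comparing prefactors in (5) and (6), we obtain

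$$\tilde c_j\prod_{a\in G}(w_j-w_a)'\sim c_j\prod_{a\in\tilde G}(w_j-w_a)'.\tag{7}$$

By the induction hypothesis, the two paths from $j$ coincide once they meet. So $G$ and $\tilde G$ are their initial segments after $j$. Each factor in (7) is therefore $\gamma_je^{\gamma_j\tau}$ times a linear form in $\xi$, and (7) is an exact identity of polynomials in $\xi$.

These linear forms have coefficient 1 at $\xi_j$ and differ for different $a$. Unique factorization gives $G=\tilde G$. As the two sets are disjoint, both are empty, which completes the induction.

The two networks thus have the same time constants, the same tree and the same coordinates $X$. The identity $S_1(X)=\tilde S_1(X)$ holds on an open set, and hence on a whole far orthant.

*Step 4: switching nodes off.* We can now send the variables $X_l$ to infinity one at a time. Let $v^{[l]}$ and $S^{[l]}$ be the solution of (3) and its inputs when column $l$ of $C$ is replaced by zero. They do not depend on $X_l$. The contraction property gives

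$$|v-v^{[l]}|\le\text{const}\int_0^\infty\exp(-\beta_lX_le^{\gamma_ls})\,ds=O\big(e^{-\beta_lX_l}/X_l\big).$$

So the limit $X_l\to\infty$ *switches off* the output of node $l$, and identities between the two networks survive it. For hidden $l$, the factor $1/X_l$ in this bound gives more:

$$\lim_{X_l\to\infty}e^{X_l}\big(S_i-S_i^{[l]}\big)=C_{il}\exp\big(-v_l^{[l]}\big).\tag{8}$$

Both statements also hold when other nodes are already off.

It remains to prove that for all $i$ and $k$,

$$C_{ik}F_k=\tilde C_{ik}\tilde F_k.\tag{9}$$

If only node $k$ is on, then $x_k=y_k=X_k$, because there is no self-coupling. So (9) follows, first for large arguments and then by analyticity everywhere, once $S_i=\tilde S_i$ in some configuration with $k$ on. This settles $i=1$. For hidden $i$, write its tree path as $i=p_r\to\dots\to p_1\to p_0=1$.

First let $k\notin\{p_1,\dots,p_r\}$. Suppose that $S_{p_{s-1}}=\tilde S_{p_{s-1}}$ with $p_1,\dots,p_{s-1}$ off, which is true for $s=1$. Then (8) gives, with $p_1,\dots,p_s$ off,

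$$C_{p_{s-1}p_s}\,e^{-v_{p_s}}=\tilde C_{p_{s-1}p_s}\,e^{-\tilde v_{p_s}}.$$

Sending the remaining variables to infinity shows that the two couplings are equal. They are nonzero, so $v_{p_s}=\tilde v_{p_s}$, and hence $S_{p_s}=\tilde S_{p_s}$ in this configuration. At $s=r$ we obtain (9). This case includes all links of the tree, so $F_k=\tilde F_k$ for every hidden $k$.

Now let $k\in\{p_1,\dots,p_r\}$. By induction on $r$, we may assume (9) for all links into $p_0,\dots,p_{r-1}$. Keep only $p_1,\dots,p_r$ on. Suppose that the voltages of $p_0,\dots,p_{s-1}$ agree in the two networks, which is true for $s=1$. Then $S_{p_{s-1}}=\tilde S_{p_{s-1}}$.

The path has no shortcuts in either network, so this input comes only from $p_1,\dots,p_s$. All terms but one cancel, leaving $F_{p_s}(x_{p_s})=F_{p_s}(y_{p_s})$. The tail of the gain is strictly monotone, so $x_{p_s}=y_{p_s}$. At $s=r$ we obtain $x_i=y_i$, hence $S_i=\tilde S_i$ and (9).

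The normalized vector fields coincide, and Theorem 1 is proved. ∎

### Generic gain functions

We now drop the assumptions on saturation and self-coupling for both networks. Put $N=10n^2$. Call the true gains *generic* if, at some point $a\in\mathbb R^n$, the numbers

$$F_k^{(r)}(a_k),\qquad 1\le k\le n,\quad 0\le r\le N,$$

are algebraically independent over $\mathbb Q$.

For any gains $F_k^0$, the gains $F_k^0+\sum_{r=0}^N\varepsilon_{kr}\tanh^r$ are generic for almost every $\varepsilon$. Indeed, their derivatives up to order $N$ at zero are an invertible affine function of $\varepsilon$.

**Theorem 2.** Let the true network be strongly connected and have generic gains, with otherwise arbitrary $C$, $\gamma$ and $I$. If any competitor of the form (1) fits the data, then $m\ge n$. If $m=n$, it is equivalent to the true network.

The proof counts independent quantities. Each further differentiation of the record brings in $n$ new derivatives of the gains. A competitor can supply that many only if its coordinates are aligned with the true ones. We may assume $m\le n$.

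*Step 1: derivatives of the record.* Let $f$ be the vector field of (1), and let $h_s(x)$ be the $s$-th time derivative of $x_1$. The Lemma gives $h_s=\tilde h_s\circ\Phi$ for all $s$.

Let $d_k\le n$ be the smallest positive length of a walk from $k$ to node 1. Assign to $F_k^{(r)}(x_k)$ the *order* $r+d_k$. Then $h_s$ is a polynomial in $x$ and in quantities of order at most $s$, and a hidden $x_k$ occurs in it explicitly only if $s>d_k$. Moreover, for $s\ge d_k$,

$$\frac{\partial h_s}{\partial F_k^{(s-d_k)}}=P_kf_k^{\,s-d_k}.\tag{10}$$

Here $P_k=C_{1k}$ if $d_k=1$. Otherwise $P_k=\sum_lP_lF_l'C_{lk}$, summed over hidden $l$ with $d_l=d_k-1$. These statements follow by induction on $s$ from $dF_l^{(r)}/dt=F_l^{(r+1)}f_l$, because $f_1$ contains only order 1 and $f_l$ contains only orders up to $d_l+1$.

The right side of (10) is not identically zero. First, $f_k$ is unbounded. Second, different shortest walks contribute different monomials in the $F_l'$ to $P_k$, and the $F_l'$ are non-constant functions of independent variables.

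All of this also holds for the competitor. Its gains with no walk to node 1 never occur in $\tilde h_s$, and we ignore them.

*Step 2: a counting principle.* We work in the field of quotients of analytic functions on $U$. Let $T_s$ be the subfield generated over $\mathbb Q$ by the constants $C,\gamma,I$ of both networks, the functions $x_k$ and $y_j=\Phi_j(x)$, and the gain derivatives of both networks of order at most $s$. Let $T_s^0$ be the corresponding field for the true network alone. We claim that the bound

$$\operatorname{trdeg}(T_{s+1}/T_s)\le n-1\quad\text{for all }s\ge3n\tag{11}$$

on transcendence degrees is impossible, and likewise for $T_s^0$.

Indeed, $T_{3n}$ has at most $2(n^2+2n)+2n+6n^2=8n^2+6n$ generators. The field $T^0_{N+n}$ contains the $n(N+1)$ functions $F_k^{(r)}(x_k)$ with $r\le N$. They are algebraically independent, since a relation on $U$ would continue analytically to the point $a$. So (11) would give

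$$n(N+1)\le8n^2+6n+(n-1)(N-2n).$$

This means $N\le6n^2+7n$, which is false for $n\ge2$.

*Step 3: the number of nodes.* Suppose that $dh_0,\dots,dh_{n-1}$ are linearly dependent over the function field. Then one of them lies in the span of its predecessors. Differentiating along $f$ shows that all later $dh_s$ lie in that span too. So some nonzero vector $V$ with entries in $T_n^0$ annihilates every $dh_s$. By (10), for $s\ge n$,

$$\sum_kV_kP_kf_k^{\,s-d_k}F_k^{(s+1-d_k)}\in T_s^0.$$

This is a nontrivial linear relation among the $n$ new generators of $T^0_{s+1}$, contrary to Step 2.

Hence, after shrinking $U$, the map $H=(h_0,\dots,h_{n-1})$ has an invertible Jacobian. From $DH=(D\tilde H\circ\Phi)\,D\Phi$ we see that $m=n$, that $\Phi$ is a local diffeomorphism, and that $D\Phi$ has entries in $T_n$. Consequently partial derivatives map $T_s$ into $T_{s+1}$ for $s\ge n$. Since $DH\,f=(h_1,\dots,h_n)$, and similarly for the competitor, we also have

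$$D\Phi\,f=\tilde f\circ\Phi.\tag{12}$$

*Step 4: alignment of the coordinates.* Let $s\ge3n$ and $q=s+1-n$. Take the $q$-th differential of $h_n=\tilde h_n\circ\Phi$. It shows that the homogeneous polynomial in $dx$

$$\sum_kB_kF_k^{(s+1-d_k)}(dx_k)^q-\sum_j\tilde B_j\tilde F_j^{(s+1-\tilde d_j)}(dy_j)^q\tag{13}$$

has all its coefficients in $T_s$. Here $B_k,\tilde B_j\in T_n$ are the nonzero factors (10) for $h_n$ and $\tilde h_n$.

The $q$-th powers of at most $2n$ pairwise non-proportional linear forms are linearly independent, because $q\ge2n-1$. To isolate one form, apply for each of the others a directional derivative that annihilates it but not the chosen one.

All the forms in (13) have coefficients in $T_n$. So if a form is proportional to no other, its gain derivative in (13) belongs to $T_s$. If $dx_k$ is proportional to $dy_j$, their two gain derivatives satisfy a nontrivial linear relation over $T_s$. Therefore $\operatorname{trdeg}(T_{s+1}/T_s)$ is at most the number of proportional pairs. By Step 2 there are $n$ such pairs.

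After relabelling, $y_k=\varphi_k(x_k)$ for every $k$, with $\varphi_1$ the identity. For each $k$ choose $l\ne k$ with $C_{kl}\ne0$. Differentiating component $k$ of (12) in $x_l$ gives

$$\varphi_k'(x_k)\,C_{kl}F_l'(x_l)=\tilde C_{kl}\,(\tilde F_l\circ\varphi_l)'(x_l).$$

So $\varphi_k'$ is constant and each $\varphi_k$ is affine. Identity (12) then extends analytically to $\mathbb R^n$, which proves Theorem 2. ∎

### Noisy observations

Suppose that a thick trajectory is sampled at $M$ equally spaced times in $[0,T]$. Only $x_1$ is recorded, with independent, identically distributed errors of mean zero and variance $\sigma^2<\infty$.

Let $\mathcal K$ be a compact family of $n$-node networks with initial states, where gains carry the topology of locally uniform convergence. Assume that $\mathcal K$ contains the true network and state, and that Theorem 1 or 2 applies to all its members as competitors.

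**Corollary.** As $M\to\infty$, any least-squares fit over $\mathcal K$ converges in probability to the set of members equivalent to the true network.

*Proof.* The record depends continuously on the member of $\mathcal K$, so the records form a compact subset of $C[0,T]$. Apply the law of large numbers on finite nets of this set. It follows that the mean squared residual converges in probability, uniformly on $\mathcal K$, to

$$\sigma^2+\frac1T\int_0^T(y_1-x_1)^2dt.$$

By compactness, the fits approach the minimizers of this continuous limit. The minimizers reproduce the trajectory, so they are equivalent to the true network. ∎

## Conclusions

Under the conditions of Theorem 1 or 2, the spontaneous voltage of one node determines the smallest network that can generate it, and this network is the true one. Its size, couplings, time constants and gain functions are fixed up to the labels and normalizations of the nodes. At the level of uniqueness, this answers the question about unobserved nodes raised in [1]. Chaos is not required, since almost every transient toward a sink with rationally independent eigenvalues is also enough.

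The results have limits. They rely on analyticity, and they give neither an error rate nor an efficient algorithm. The inverse problem may be severely ill-conditioned for large $n$. We have given criteria for thickness but have not verified them for a particular chaotic attractor. Finally, exact $\tanh$ gains combined with nonzero self-couplings fall under neither theorem, although Theorem 2 applies after an arbitrarily small change of the gains.

We close with a comparison to earlier work. The methods of [1–3] allow unknown gains and are numerically practical, but they need all $n$ time series. Albertini and Sontag [4] identify recurrent networks with hidden units from their responses to inputs, with a known activation. The idea of reading a network from the tails or the analytic continuation of its output goes back to work on feedforward networks with a known activation [5,11,12]. Vanelli and Hendrickx [6] obtain local identifiability for known graphs and nonlinearities, using excitations. Anantharaman et al. [13] allow unknown functions in continuous time, but assume a known acyclic graph and control of every node. Theorems 1 and 2 give global uniqueness for an unknown recurrent graph, unknown gains and no control.

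Differential algebra is a standard tool for identifiability [14]. Loman, Browning and Baker [15] extended it to unknown functions by eliminating hidden variables in individual models. The count in Theorem 2 avoids explicit elimination and covers every $n$. Thickness is modelled on the analytic sets of uniqueness that Shumaylov et al. [16] use for fully observed systems. Case 1 of our Proposition is their dimension criterion, and case 3 extends their example of a spiral. With hidden nodes we use the stronger subanalytic notion, because the unknown state of the competitor must be projected out.
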